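\documentclass[a4paper]{article}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{problem}[definition]{Problem}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ex}{\mathbb{E}}

\title{A Sharp Whitney Theorem for Rigidity Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whitney proved that a $3$-connected graph is determined by its cycle matroid.
We study the smallest number $c_d$ such that every $c_d$-connected graph is determined by its generic $d$-dimensional rigidity matroid.
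For general $d$, it was known to lie between $d(d+1)$ and roughly $d^3$.
We prove that $c_d=d(d+1)+1$ for all $d\ge70$, and that $d(d+1)+1\le c_d\le d(d+1)+93$ in every dimension.
The lower bound shows that the constant $7$ of Jord\'an and Kaszanitzky for the plane is optimal.
Using the recent proof of Graver's maximality conjecture, we also obtain $c_3=13$.
The main obstacle is that no combinatorial description of the matroid is known for $d\ge4$.
We avoid it by taking two graphs with the same matroid, deleting random vertex stars of the first, and counting the resulting motions in the second.
\end{abstract}

\section{Introduction}

A matroid on the edge set of a graph usually forgets which edges share a vertex, and one would like to know when this information can be recovered.
We study this question for rigidity matroids.

All graphs are finite and simple.
Given a graph $G=(V,E)$, choose points $q_v\in\mathbb{R}^d$ for $v\in V$ whose coordinates are algebraically independent over $\mathbb{Q}$.
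The \emph{rigidity matrix} has $d$ columns for each vertex and one row for each edge $uv$.
This row contains $q_u-q_v$ in the columns of $u$, $q_v-q_u$ in the columns of $v$, and zeros elsewhere.
Its row matroid is the \emph{rigidity matroid} $\R_d(G)$.
We call $G$ \emph{$d$-reconstructible} if every isomorphism from $\R_d(G)$ to $\R_d(H)$, where $H$ has no isolated vertices, is induced by a graph isomorphism.

\begin{problem}\label{prob}
Determine the smallest integer $c_d$ such that every $c_d$-connected graph is $d$-reconstructible.
\end{problem}

Since $\R_1(G)$ is the cycle matroid, Whitney's $2$-isomorphism theorem~\cite{Whitney} gives $c_1=3$.
Brigitte and Herman Servatius asked whether $c_d$ is finite for every $d$; see~\cite{GJK,JK}.

\paragraph{Related problems.}
Lov\'asz and Yemini~\cite{LY} showed that $6$-connected graphs are rigid in the plane, and constructed $(d(d+1)-1)$-connected graphs that are not rigid in $\mathbb{R}^d$ for $d\ge2$.
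Vill\'anyi~\cite{Villanyi} proved their conjecture that $d(d+1)$-connected graphs are rigid.
Any connectivity that forces reconstructibility also forces rigidity~\cite{Garamvolgyi}, and hence $c_d\ge d(d+1)$.

\paragraph{Known methods.}
Jord\'an and Kaszanitzky~\cite{JK} proved $c_2\le7$.
Garamv\"olgyi, Jord\'an and Kir\'aly~\cite{GJK} extended this to count matroids, and showed that $14$-connected graphs are determined by their $C^1_2$-cofactor matroids.
By work of Clinch, Jackson and Tanigawa~\cite{CJT1} and the recent proof of Graver's maximality conjecture~\cite{Graver}, the cofactor matroid equals $\R_3$, so that $c_3\le14$.
These results rest on rank formulas.
For general $d$, Garamv\"olgyi~\cite{Garamvolgyi} derived reconstructibility from Vill\'anyi's theorem, as a case of a result on arbitrary families of matroids on graphs.
His bound reads
\[
c_d\le(2d+1)\tbinom{d+1}{2}-d+2 .
\]

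\paragraph{Research gap.}
The value of $c_d$ was not known for any $d\ge2$, and the general bounds differ by a factor of about $d$.
Garamv\"olgyi~\cite{Garamvolgyi} raised the possibility that the connectivity thresholds for reconstructibility and for rigidity differ only by an additive constant.

\paragraph{Contribution and outline.}
We confirm this for rigidity matroids, and solve Problem~\ref{prob} in all but finitely many dimensions.
We prove $c_d\ge d(d+1)+1$ for every $d\ge2$, with equality for $d=2$, $d=3$ and all $d\ge70$.
For $26\le d\le69$ we determine $c_d$ up to an error of one, and for $4\le d\le25$ we prove $c_d\le d(d+1)+93$.
The upper bounds are new for every $d\ge3$, and only the one for $d=3$ depends on~\cite{Graver}.

Section~\ref{sec_ranks} collects rank estimates, and Section~\ref{sec_lower} proves the lower bound.
In Section~\ref{sec_common} we compare two graphs that have the same matroid.
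Section~\ref{sec_high} describes a random experiment on such a pair, which we analyze in Section~\ref{sec_random}.
Section~\ref{sec_three} treats dimension three.
We combine the results in Section~\ref{sec_overall} and discuss the remaining cases in Section~\ref{sec_discussion}.

\section{Ranks and connectivity}\label{sec_ranks}

Throughout, $d\ge2$, $t\coloneqq d+1$ and $D\coloneqq\binom{d+1}{2}$.
We write $r$ and $\cl$ for rank and closure in the rigidity matroid of the complete graph on the vertex set $V$ under consideration.
The pairs in $\cl(F)$ are \emph{linked} in $F$.
A graph is \emph{closed} if it equals its closure, and \emph{rigid} if its closure is complete.
Intersections and induced subgraphs of closed graphs are closed.

A map $m\colon V\to\mathbb{R}^d$ \emph{preserves} the pair $uv$ if $\langle q_u-q_v,m_u-m_v\rangle=0$.
The maps that preserve all edges of $F$ are its \emph{motions}.
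They form a space $\M(F)=\M(\cl(F))$ of dimension $d|V|-r(F)$.
The motions of the complete graph are \emph{trivial}.
A \emph{stress} is a linear dependence among the rows of the rigidity matrix.

A vertex $v$ is \emph{simplicial} if its closed neighborhood $N[v]$ is a clique.
In this case $N[v]$ is a maximal clique, and adjacent simplicial vertices have the same closed neighborhood.
We use the following standard facts; see~\cite{Whiteley}.
The last one follows from the $1$-extension lemma, as in~\cite[Lemma~3.1]{Villanyi}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} A graph on $n\ge d$ vertices has rank at most $dn-D$, with equality if and only if it is rigid.
\item\label{R2} Deleting a vertex of degree $j$ lowers the rank by at least $\min\{j,d\}$. In particular, circuits have minimum degree at least $d+1$.
\item\label{R3} Distinct maximal cliques of a closed graph share at most $d-1$ vertices.
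\item\label{R4} In a closed graph, deleting a non-simplicial vertex of degree at least $d+1$ lowers the rank by at least $d+1$.
\end{enumerate}

\begin{proposition}[Vill\'anyi~{\cite[Theorems~5.1 and~5.2]{Villanyi}}]\label{thm_villanyi}
A $2D$-connected graph is rigid, and remains so after deleting any $D$ edges.
A non-rigid $(2D-1)$-connected graph on $n$ vertices has rank at least $(d-\frac{1}{4D-2})n$, and hence $n>D(4D-2)$.
\end{proposition}

\begin{lemma}\label{thm_simplicial}
Suppose that a vertex $v$ has at least $d$ incident edges in $F$, and that all of them lie in one clique of $L=\cl(F)$.
Then $v$ is simplicial in $L$.
\end{lemma}

\begin{proof}
The graph $L-v$ together with $d$ of these edges spans the whole clique, and hence $F$.
Thus $r(L)\le r(L-v)+d$.
If $v$ has degree $d$ in $L$, then the claim is immediate, and otherwise it follows from~\ref{R4}.
\end{proof}

Our estimates use Vill\'anyi's idea of bounding the rank along a random vertex ordering~\cite{Villanyi}; see also~\cite{JJV}.

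\begin{definition}[loss]
Order the vertices of a closed graph $L$ uniformly at random.
Let $j(v)$ be the number of neighbors that precede $v$.
Let $\beta(v)=1$ if $j(v)\ge d+1$ and these neighbors do not form a clique, and let $\beta(v)=0$ otherwise.
The \emph{loss} of $v$ is $\ell_L(v)\coloneqq\Ex[\max\{d-j(v),0\}-\beta(v)]$.
\end{definition}

For integers $x\ge0$, put $\lambda(x)\coloneqq1-\frac{x}{2d}$ if $x\le d$ and $\lambda(x)\coloneqq\frac{t}{2(x+1)}$ if $x\ge d$.
This function is decreasing and convex, and $\lambda(x)\le\frac{t}{2(x+1)}$ holds for all $x$.

\begin{lemma}\label{thm_loss}
Every closed graph $L$ satisfies $\dim\M(L)\le\sum_v\ell_L(v)$, and the losses in any clique sum to at most $D$.
Moreover, a vertex $v$ of degree $x$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\ell_L(v)\le d\lambda(x)\le d$.
\item If $v$ is not simplicial and $x\ge2D$, then $\ell_L(v)\le0$.
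\item If $x\ge d+h$ and every clique containing $v$ misses at least $h$ neighbors of $v$, then $\ell_L(v)\le\frac{D+d}{x+1}-\frac{h}{h+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\ref{R2} and~\ref{R4}, every ordering satisfies $r(L)\ge\sum_v(\min\{j(v),d\}+\beta(v))$, which gives the first claim.
The $i$-th vertex of a clique has $j\ge i-1$, which gives the second.
Statement~(a) holds because $j(v)$ is uniform on $\{0,\dots,x\}$.
Statement~(b) is inequality~(3) in the proof of~\cite[Lemma~3.2]{Villanyi}.

For~(c), the event $j(v)\ge d$ has probability $1-\frac{d}{x+1}$.
Condition on it and on the first $d$ neighbors of $v$.
If these form a clique, then they lie in a unique maximal clique by~\ref{R3}.
That clique contains $v$, and we select $h$ neighbors outside it.
Otherwise we select any $h$ further neighbors.
With probability $\frac{h}{h+1}$ a selected neighbor precedes $v$, and then $\beta(v)=1$.
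Hence $\Ex[\beta(v)]\ge\frac{h}{h+1}-\frac{d}{x+1}$, and~(c) follows from $d\lambda(x)\le\frac{D}{x+1}$.
\end{proof}

The next lemma excludes matroid separations of small order.
Statements of this type for count and cofactor matroids appear in~\cite{GJK}.

\begin{lemma}\label{thm_twoparts}
Let $G=(V,E_1\cup E_2)$ be $2D$-connected, and suppose that neither $(V,E_1)$ nor $(V,E_2)$ is rigid.
Then $r(E_1)+r(E_2)\ge d|V|=r(G)+D$.
\end{lemma}

\begin{proof}
We use induction on $n=|V|$, and may assume that both graphs $L_i=(V,E_i)$ are closed.

\medskip\noindent
\textbf{Case 1: some vertex $v$ is simplicial in one graph, say $L_1$, and isolated in the other.}
Then $N[v]$ is a clique of $L_1$ with at least $2D+1$ vertices.
Since $L_1$ is not complete, $n\ge2D+2$ holds, $G-v$ is $2D$-connected, and $L_1-v$ is not complete.
If $L_2-v$ is not complete either, then induction and~\ref{R2} give the claim.
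Otherwise $r(L_2)=d(n-1)-D$ and $r(L_1)\ge d(2D+1)-D\ge D+d$.

\medskip\noindent
\textbf{Case 2: there is no such vertex.}
We claim that $\ell_{L_1}(v)+\ell_{L_2}(v)\le d$ for all $v$.
If $v$ is isolated in one graph, this follows from Lemma~\ref{thm_loss}(b).
Otherwise its two degrees are positive and sum to at least $2D$, so convexity bounds the two losses by $d\lambda(1)+d\lambda(2D-1)=d$.
Summing over $v$ gives $2dn-r(L_1)-r(L_2)\le dn$.
\end{proof}

\section{Ambiguous realizations}\label{sec_lower}

In this section we construct two $2D$-connected graphs with the same matroid.
They differ only in a perfect matching on four vertices.
We will show that these four vertices are pairwise linked in every circuit that uses the matching, so that the matroid cannot detect how they are paired.

Put $g\coloneqq500D^3$.
Let $\Lambda$ be a $2D$-regular graph of girth greater than $g$ on $N$ nodes, in which every set $S$ of at most $N/2$ nodes has at least $|S|/2$ outgoing edges.
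Random regular graphs show that $\Lambda$ exists for all large $N$~\cite{Bollobas80,Bollobas88}.
Delete $2D-1$ edges with pairwise distances at least $g$, and call the resulting graph $B$.
The $4D-2$ ends of the deleted edges are the \emph{ports}.
Their pairwise distances in $B$ are at least $g$.

A set $S$ of at most $g$ nodes induces a forest, and so has at least $(2D-2)|S|+2$ outgoing edges in $\Lambda$.
Hence every cut of $\Lambda$ has at least $2D$ edges, and at least $4D-2$ unless one side is a single node.
It follows that $B$ is $(2D-1)$-edge-connected.

\begin{definition}[the graphs $G_0$ and $H_0$]
Take four copies $B_1,\dots,B_4$ of $B$, called \emph{blocks}, and four \emph{hubs} $a_1,\dots,a_4$.
Join $a_i$ to $2D-1$ ports of $B_i$.
Match up the remaining \emph{outer} ports, using $D-1$ edges between $B_i$ and $B_j$ for $ij\in\{12,34,13,24\}$ and one edge for $ij\in\{14,23\}$.
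Add the \emph{special edges} $a_1a_2,a_3a_4$ for $G_0$, and $a_1a_4,a_2a_3$ for $H_0$.
All edges so far are called \emph{bars}.
Finally, replace each node other than a hub by a clique on $2D$ vertices, called a \emph{body}, each vertex of which receives one bar.
\end{definition}

The last step is taken from the examples of Lov\'asz and Yemini~\cite{LY}.
We call a block together with its hub a \emph{sector}.
In both graphs the edges between sectors form a matching.
Each sector meets $2D$ of them, any two sectors are joined by at most $D$, and any three sectors span exactly $2D$.

\begin{lemma}\label{thm_examples}
The graphs $G_0$ and $H_0$ are $2D$-connected and not isomorphic.
\end{lemma}

\begin{proof}
Deleting a vertex of a body has the same effect on connectivity as deleting its bar.
We therefore contract the bodies and delete at most $2D-1$ bars and hubs.
If a block becomes disconnected, then all deletions lie in that block.
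Each of its components then contains a port because $\Lambda$ is $2D$-edge-connected, and so it is attached to the connected remainder.
If all bars between a hub and its block are deleted, then the hub is attached by its special edge.
In all other cases what remains of each sector is connected, and at most $2D-1$ edges between sectors are lost.
The multigraph on the four sectors is $2D$-edge-connected, so the first claim follows.

The hubs are the only vertices in no triangle, so an isomorphism must map special edges to special edges.
In $G_0$, a cut of size $2D$ separates the two special edges.
Since $B$ is $(2D-1)$-edge-connected, each sector contains $2D-1$ edge-disjoint paths from its hub to its outer ports.
Hence $H_0$ has $4(D-1)>2D$ edge-disjoint paths between its special edges.
\end{proof}

To locate the circuits, we use Tay's theorem on body-bar frameworks in the following form.

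\begin{proposition}[Consequence of Tay~\cite{Tay}]\label{thm_tay}
Partition the vertices of a circuit into classes, and suppose that the edges between different classes form a non-empty matching.
Then this matching has a non-empty subset $F$ with $|F|>D(\nu-1)$, where $\nu$ is the number of classes that $F$ meets.
\end{proposition}

We always choose $F$ minimal.
It then connects its $\nu$ classes and meets each of them in more than $D$ edges.
Now fix a circuit $C$ of $G_0$ or $H_0$ that contains a special edge, and call the bars in $C$ \emph{used}.

\begin{lemma}\label{thm_used}
The used bars connect the four sectors, and every hub lies on $C$.
For each $i$, all but at most $90D^3$ edges of $\Lambda$ are used bars in $B_i$.
\end{lemma}

\begin{proof}
First apply Proposition~\ref{thm_tay} with the sectors as classes.
The edge counts above exclude $\nu\le3$.
Thus the used bars connect the sectors, and every block meets a used bar.

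Suppose that $a_i$ is not on $C$.
Take as classes the bodies of $B_i$ and the set of all other vertices, and let $S$ be the set of bodies of $B_i$ that $F$ meets.
Let $S$ span $e$ edges of $B_i$, have $b$ outgoing edges in $B_i$, and contain $p$ outer ports and $p'$ other ports.
Then $2e=2D|S|-b-p-p'$.
We have $b+p+p'\ge2D$ because $\Lambda$ is $2D$-edge-connected, and $b+p'\ge p$ because $B$ is $(2D-1)$-edge-connected.
Both inequalities also hold for $S=B_i$.
Hence $e\le D(|S|-1)$ and $e+p\le D|S|$, which contradicts the choice of $F$.

Finally, take as classes the bodies of $B_i$ that are not ports and the set of all other vertices.
Forces along one or two generic lines cannot be in equilibrium, so a body that meets a used bar meets at least three.
Since ports are not adjacent in $B_i$, Proposition~\ref{thm_tay} applies.
Let $S$ be the set of non-port bodies that $F$ meets.
Each of them is adjacent to at most one port, so $S$ spans a cycle and $|S|>g$.
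At most $8D^2$ edges of $F$ meet ports, so $S$ spans at least $D|S|-9D^2$ used bars.
Therefore at most $18D^2$ other edges of $\Lambda$ meet $S$.
By expansion, at most $36D^2$ nodes lie outside $S$, and the last claim follows.
\end{proof}

In the plane every circuit is rigid, so Lemma~\ref{thm_used} already links the hubs.
In general we must rule out motions that come from the edges of $C$ inside the bodies.

\begin{lemma}\label{thm_hubs}
The four hubs are pairwise linked in $C$.
\end{lemma}

\begin{proof}
To \emph{fill} a body means to add all of its edges.
For a set $Y$ of bodies, let $C_Y$ arise from $C$ by filling all bodies outside $Y$.
Let $f\notin C$ be a pair of hubs, which we treat as an additional bar.
Let $\Sigma_Y$ be the space of restrictions of stresses of $C_Y+f$ to the bars.
A vector on the bars extends to a stress if and only if it is in equilibrium at the hubs and its load on each body is resolved by the edges of that body.
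Hence $\Sigma_Y=\Sigma_\emptyset\cap\bigcap_{v\in Y}\Sigma_{\{v\}}$.

The graphs $G_0$ and $H_0$ are rigid by Proposition~\ref{thm_villanyi} and have $4DN+4D$ bars.
Thus
\[
\dim\Sigma_\emptyset\le(4DN+4D)-(4DN+4d-D)+1\le5D .
\]
We can therefore choose $Y$ with $|Y|\le5D$ such that every vector in $\Sigma_Y$ extends to a stress of $C+f$.
It now suffices to show that $f$ is linked in $C_Y$.

A used bar lies in a circuit, so deleting it does not change the closure.
By Lemma~\ref{thm_simplicial}, each of its ends that lies in a filled body is simplicial in the closure.
This gives the following rule.
\begin{enumerate}[label=($*$)]
\item The maximal clique of the closure that contains a filled body also contains the far ends of its used bars, and every filled body joined to it by a used bar.
\end{enumerate}

In $B_i$, keep only the used bars that avoid $Y$.
At most $100D^3$ edges of $\Lambda$ are missing.
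By expansion, some component $B_i^*$ contains all but at most $400D^3<g$ bodies.
We start from the subgraph of $C_Y$ in which only the bodies of $B_1^*,\dots,B_4^*$ are filled.
By~($*$), the bodies of $B_i^*$ lie in one maximal clique $Q_i$ of the closure.

We fill the other bodies one at a time, without changing which pairs of hubs are linked.
We maintain that $Q_i$ contains every filled body of $B_i$ that meets a used bar.
The graph $B_i-B_i^*$ is a forest, and each of its trees has at most one port.
Root each tree, at its port if it has one, and process children before their parents.
When a body $v$ is processed, all but at most one of its bars lead to filled bodies of $B_i$.
Call the ends of used bars in $v$ its \emph{terminals}.
By~($*$), all terminals but at most one lie in $Q_i$.

Suppose that $s$ is the exceptional terminal, and let $ss'$ be its bar.
Let $\Phi\subseteq\mathbb{R}^d$ be the space of velocities of $s$ under motions of $C[v]$ that vanish at the other terminals.
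Multiplying the equilibrium equations of the stress of $C$ at the vertices of $v$ by such a motion shows that $\Phi$ is orthogonal to $q_s-q_{s'}$.
The space $\Phi$ is defined over the field generated by the coordinates of $v$, and the coordinates of $q_{s'}$ are algebraically independent over this field.
Hence $\Phi=\{0\}$.
Every motion of the current graph that vanishes on $Q_i$ therefore vanishes at $s$, and so $s\in Q_i$.

Thus all terminals of $v$ are pairwise linked.
Every motion can then be changed on the other vertices of $v$ so that it becomes trivial on $v$.
Consequently, filling $v$ does not change which pairs of hubs are linked.
If $v$ has terminals, then it has at least three, and it lies in $Q_i$ afterwards by~($*$).

Once all bodies are filled, each hub $a_i$ has at least $d$ used bars into $B_i$ by Lemma~\ref{thm_used} and~\ref{R2}.
It therefore lies in $Q_i$, and it is simplicial by Lemma~\ref{thm_simplicial}.
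Hence every used bar between two sectors has simplicial ends.
These bars connect the sectors, so $Q_1=\dots=Q_4$, and $f$ is linked.
\end{proof}

\begin{theorem}\label{thm_lower}
For every $d\ge2$, the non-isomorphic $d(d+1)$-connected graphs $G_0$ and $H_0$ have isomorphic $d$-dimensional rigidity matroids.
\end{theorem}

\begin{proof}
Let $\psi\colon E(G_0)\to E(H_0)$ be a bijection that fixes all non-special edges.
By Lemma~\ref{thm_hubs}, every circuit $C$ of $G_0$ satisfies $\psi(C)\subseteq\cl(C)$, so $\psi(C)$ is dependent.
The same holds for $\psi^{-1}$.
\end{proof}

\section{Common vertices}\label{sec_common}

We turn to the upper bounds.
From now on, $G$ is a $k$-connected graph on $n$ vertices, where $k\ge2D+1$.
The graph $H$ has no isolated vertices, and it has the same edge set $E$ and the same rigidity matroid as $G$.
We write $T_x$ for the set of edges at a vertex $x$ of $G$, and $S_w$ for the set of edges at a vertex $w$ of $H$.
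Since $r(E)=dn-D$, the graph $H$ has at least $n$ vertices.

\begin{lemma}\label{thm_stars}
Let $x\in V(G)$ and $w\in V(H)$.
Then either $S_w=T_x$ or $|S_w\setminus T_x|\ge k-1-D+d$.
\end{lemma}

\begin{proof}
The graph $G-x$ is rigid, so any $d+1$ edges of $T_x$ are the intersection of $T_x$ with a circuit.
If $S_w\subsetneq T_x$, then such a circuit can be chosen to meet $S_w$ in at least one and at most $d$ edges, which contradicts~\ref{R2}.

Suppose that $s\coloneqq|S_w\setminus T_x|\ge1$.
Deleting these $s$ edges from $E\setminus T_x$ lowers the rank by at least $\min\{s,d\}$, by~\ref{R2} in $H$.
By Proposition~\ref{thm_villanyi}, the graph $G-x$ stays rigid after deleting any $(k-1-2D)+D$ edges.
Hence $\min\{s,d\}\le s-(k-1-D)$, which gives the claim.
\end{proof}

\begin{definition}[common vertices]
If $T_x=S_w$, then we identify $x$ with $w$ and call this vertex \emph{common}.
Let $Z$ be the set of common vertices, and let $U\coloneqq V(G)\setminus Z$ and $U'\coloneqq V(H)\setminus Z$.
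\end{definition}

Every edge has the same ends in $Z$ in both graphs, and $|U'|\ge|U|$.
Our goal is to show $U=\emptyset$, which means $G=H$.

Until the end of Section~\ref{sec_random}, all closures and motions are taken on the vertex set of $H$.
Let $L_0\coloneqq\cl(E)$, and let $L_u\coloneqq\cl(E\setminus T_u)$ for $u\in U$.
Computing ranks in $G$ shows that $L_u$ contains no edge of $T_u$, and that $L_u$ together with any $d$ edges of $T_u$ spans $L_0$.
It also gives
\begin{equation}\label{eq_dimensions}
\dim\M(L_0)=D+d(|U'|-|U|),\qquad\dim\M(L_u)=\dim\M(L_0)+d .
\end{equation}

\begin{definition}[safe vertices]
A vertex $z\in Z$ is \emph{$u$-safe} if it is simplicial in $L_u$.
It is \emph{safe} if it is $u$-safe for all $u\in U$.
\end{definition}

\begin{lemma}\label{thm_safe}
Let $z\in Z$ and $u\in U$.
\begin{enumerate}[label=(\alph*)]
\item The vertex $z$ is simplicial in $L_0$. If $G-u-z$ is rigid, then $z$ is $u$-safe.
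\item If $z$ is not $u$-safe, then every clique of $L_u$ containing $z$ is left by more than $D$ edges of $T_z\setminus T_u$.
\item Suppose that $z$ and $z'$ lie in a connected subgraph of $G[Z]$ whose vertices are all $u$-safe.
Let $zu$ and $z'u'$ be edges of $G$ with $u'\in U\setminus\{u\}$.
Then these edges have different ends in $U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both situations of~(a), deleting $T_z$ lowers the rank by exactly $d$, so~\ref{R4} applies.
If~(b) fails for some clique, then we delete the at most $D$ edges that leave it.
This does not change the closure by Proposition~\ref{thm_villanyi}, and $z$ keeps at least $D\ge d$ edges.
Lemma~\ref{thm_simplicial} then shows that $z$ is $u$-safe.
In~(c), the vertices $z$ and $z'$ have the same closed neighborhood in $L_u$.
It contains the $U'$-end of $z'u'\notin T_u$, but not that of $zu\in T_u$.
\end{proof}

\section{High-level argument}\label{sec_high}

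In this section and the next we assume that $U\ne\emptyset$ and that one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item\label{I} $d\ge4$ and $k=\max\{2D,\,D+13t\}+2$;
\item\label{II} $d\ge70$ and $k=2D+1$.
\end{enumerate}
In both settings $k\ge\max\{77,15t\}$, and Lemma~\ref{thm_stars} gives
\begin{equation}\label{eq_spread}
|S_w\setminus T_x|\ge14t\qquad\text{for all $w\in U'$ and $x\in V(G)$.}
\end{equation}
In setting~\ref{I}, all common vertices are safe by Lemma~\ref{thm_safe}(a).

We will delete a random third of the stars $T_u$ with $u\in U$.
Each deletion creates $d$ motions, so we gain about $d|U|/3$ dimensions.
In $H$, however, no single deletion isolates a vertex by~\eqref{eq_spread}.
We will see that each vertex of $U'$ then has expected loss below $d/3$, which is too little to account for the new motions.

The difficulty is that $Z$ may be much larger than $U$, so its vertices must cause almost no loss.
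We discard those that remain simplicial, and show that the others have negative expected loss.
If $U$ is small, then we retain a few common vertices as anchors.

\begin{definition}[anchors]
If $|U|\ge k$, let $A\coloneqq\emptyset$.
Otherwise choose $z_0\in Z$, safe if possible, and a set $A\subseteq N_G[z_0]\cap Z$ with $|A|=k-|U|$.
\end{definition}

\begin{definition}[random deletion]
Let $I$ contain each vertex of $U$ independently with probability $1/3$.
An edge \emph{survives} if it lies in no $T_u$ with $u\in I$.
Define
\[
L_I\coloneqq L_0\cap\bigcap_{u\in I}L_u,\qquad
Z_I\coloneqq\{z\in Z\setminus A\mid z\text{ is $u$-safe for all }u\in I\},\qquad
K\coloneqq V(H)\setminus Z_I .
\]
For $w\in K$, let $\ell(w)$ be the loss of $w$ in $L_I[K]$.
For $w\notin K$, let $\ell(w)\coloneqq0$.
\end{definition}

The graph $L_I$ is closed and contains all surviving edges.
Each $z\in Z_I$ is simplicial in $L_I$, so $Q(z)\coloneqq N_{L_I}[z]\cap K$ is a clique.
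This clique is the same for adjacent vertices of $Z_I$.

\section{Deleting random stars}\label{sec_random}

We first show that a discarded vertex almost always leaves a large clique behind.
Put $y\coloneqq5t$ in setting~\ref{I}, and $y\coloneqq17D/30\ge5t$ in setting~\ref{II}.
Call a vertex $z$ \emph{poor} if $z\in Z_I$ and $|Q(z)|<y$.
We use Hoeffding's inequality~\cite{Hoeffding}, which states that $\Pr[\Bin(m,p)\le mp-s]\le e^{-2s^2/m}$ for $s\ge0$.
Its proof applies to every variable $X$ with $\Ex[\theta^X]\le(1-p+p\theta)^m$ for all $\theta\in(0,1]$.

\begin{lemma}\label{thm_poor}
A given vertex is poor with probability at most $e^{-2k/9}$ in setting~\ref{I}, and at most $e^{-D/100}$ in setting~\ref{II}.
Both bounds are smaller than $1/(1000k)$.
\end{lemma}

\begin{proof}
Let $z\in Z\setminus A$.
By Menger's theorem, $G$ has $k$ paths from $z$ to distinct vertices $x_1,\dots,x_k\in U\cup A$ that share only $z$ and have their inner vertices in $Z\setminus A$.
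We fix these paths before choosing $I$.
They are also paths of $H$, where they end in vertices $w_1,\dots,w_k\in U'\cup A$.
Group the paths according to their ends in $H$.

Suppose that $z\in Z_I$.
Call a path \emph{blocked} if it has an inner vertex outside $Z_I$.
The first such vertex belongs to $Q(z)$.
If the $j$-th path is not blocked and $x_j\notin I$, then $w_j\in Q(z)$.
Different groups contribute different vertices to $Q(z)$ in this way, and a group of size one contributes a vertex whenever $x_j\notin I$.
In setting~\ref{I} all groups have size one by Lemma~\ref{thm_safe}(c).
The first bound follows because $y\le k/3$.

Now consider a group of $c\ge2$ paths.
Their ends in $G$ lie in $U$, and we let $b$ be the number of these ends in $I$.
If $b=0$, then the group contributes at least one vertex.
If an unblocked path ends in $I$, then the other $c-1$ paths are blocked by Lemma~\ref{thm_safe}(c).
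Otherwise at least $b$ paths are blocked.
Thus the group contributes at least $b'\coloneqq\min\{\max\{b,1\},c-1\}$ vertices.
For $\theta\in(0,1]$ we have
\[
\Ex[\theta^{b'}]-\Ex[\theta^b]=(1-\theta)\bigl(3^{-c}\theta^{c-1}-(2/3)^c\bigr)\le0 .
\]
The lower bounds for different groups depend on disjoint sets of random choices.
Their sum $X$ therefore satisfies $\Ex[\theta^X]\le(2/3+\theta/3)^k$, and $|Q(z)|\ge X$ whenever $z\in Z_I$.
Hoeffding's inequality with $s=k/3-y=D/10+1/3$ gives the second bound.
\end{proof}

Next we check that the new motions remain visible on $K$.

\begin{lemma}\label{thm_gain}
We have $\Ex[\dim\M(L_I[K])]\ge D+0.32\,d\,|U'|$.
\end{lemma}

\begin{proof}
We first show that a motion of $L_0$ that vanishes on $U'\cup A$ is zero.
Let $P$ be a component of $G[Z\setminus A]$, and let $J\subseteq U'\cup A$ be its set of neighbors in $H$.
By Lemma~\ref{thm_safe}(a), $P\cup J$ is a clique of $L_0$, so it suffices to prove $|J|\ge d$.
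Suppose otherwise.
Let $E_1$ consist of the edges that meet $P$, and let $E_2\coloneqq E\setminus E_1$.
Each of these sets avoids a vertex of $H$, so neither spans $E$.
A vector in both of their row spaces is supported on $J$ and orthogonal to the trivial motions.
Hence $r(E_1)+r(E_2)-r(E)\le\binom{|J|}{2}<D$, which contradicts Lemma~\ref{thm_twoparts} for $G$.

Call $u\in I$ \emph{firm} if it has $d$ neighbors in $G$ that are neither in $I$ nor poor.
By considering $k$ fixed neighbors, we see that each $u\in U$ is firm with probability at least $\frac13(1-e^{-2k/9})-0.001\ge0.32$.

For each firm $u$, choose a complement $W_u$ of $\M(L_0)$ in $\M(L_u)$.
Consider a sum $m=m_0+\sum_um_u$ over the firm vertices, with $m_0\in\M(L_0)$ and $m_u\in W_u$.
It is a motion of $L_I$.
Suppose that it vanishes on $K$.
Then it vanishes at every vertex that is not poor, since such a vertex lies in $K$ or has at least $d$ neighbors in $K$ in the graph $L_I$.
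Hence $m$ preserves the $d$ edges that make a given $u$ firm.
These edges lie in no other deleted star, so all summands other than $m_u$ preserve them as well.
Thus $m_u$ preserves them, which gives $m_u\in\M(L_0)$ and so $m_u=0$.
By the first paragraph, also $m_0=0$.

By~\eqref{eq_dimensions}, the expected dimension is therefore at least $D+d(|U'|-|U|)+0.32\,d\,|U|$.
The claim follows from $|U'|\ge|U|$.
\end{proof}

The next two lemmas bound the losses in $U'$ and in $Z$.

\begin{lemma}\label{thm_noncommon}
Every $w\in U'$ satisfies $\Ex[\ell(w)]\le0.316\,d$.
\end{lemma}

\begin{proof}
We will fix a set $F\subseteq S_w$ of at most $14t\le k$ edges.
Let $X$ be the number of its surviving edges.
With probability at least $0.999$, no edge of $F$ has a poor end.
In this event, either all surviving edges of $F$ lead to $K$, or $w$ lies in a clique $Q(z)$ with at least $5t$ vertices.
Thus $w$ has degree at least $\min\{X,5t-1\}$ in $L_I[K]$.
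By Lemma~\ref{thm_loss}(a), it suffices to prove $\Ex[\lambda^*(X)]\le0.315$, where $\lambda^*\coloneqq\max\{\lambda,1/10\}$.
Call $x\in V(G)$ \emph{heavy} if $|T_x\cap S_w|\ge h\coloneqq\lceil10t/3\rceil$.

\medskip\noindent
\textbf{Case 1: there are two heavy vertices $x$ and $x'$.}
Let $F$ consist of $h-1$ edges of $S_w$ at each of them, avoiding the edge $xx'$.
Both vertices lie in $I$ with probability at most $1/9$.
Conditioned on any other outcome for these two vertices, $X$ dominates $X'\sim\Bin(h-1,2/3)$.
Since $h\le5t$ and $\Ex[1/(X'+1)]\le\frac{3}{2h}$, we have $\Ex[\lambda^*(X')]\le\frac{3t}{4h}\le\frac{9}{40}$.
Hence $\Ex[\lambda^*(X)]\le\frac19+\frac89\cdot\frac{9}{40}<0.312$.

\medskip\noindent
\textbf{Case 2: there is at most one heavy vertex.}
By~\eqref{eq_spread}, we can choose $F$ with $|F|=14t$ so that it avoids the heavy vertex.
As a subgraph of $G$, it has maximum degree $\Delta\le h-1\le(10t-1)/3$.
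We may pretend that the vertices of $Z$ are also deleted with probability $1/3$, since this only decreases $X$.
Then $X$ has mean $\mu=4|F|/9\ge6t$.
Each edge indicator has variance $20/81$, and adjacent edges have covariance $8/81$.
Therefore
\[
\frac{\operatorname{Var}X}{\mu^2}\le\frac{\Delta+1/4}{|F|}\le\frac{5}{21}.
\]
We claim that $\lambda^*(x)\le\frac1{10}+\frac9{10}(1-x/\mu)^2$ for all integers $x\ge0$.
This is clear for $x\ge5t$.
For $s\coloneqq x/t\le5$, the right-hand side is at least $\frac1{10}+\frac{(6-s)^2}{40}$.
If $x\le d$, then this is at least $1-0.3s\ge\lambda(x)$.
If $1\le s\le5$, then it is at least $\frac1{10}+\frac{5-s}{10}\ge\frac1{2s}\ge\lambda(x)$.
Taking expectations gives $\Ex[\lambda^*(X)]\le\frac1{10}+\frac9{10}\cdot\frac5{21}<0.315$.
\end{proof}

\begin{lemma}\label{thm_unsafe}
Every $z\in Z\setminus A$ that is not safe satisfies $\Ex[\ell(z)]\le-1/60$.
\end{lemma}

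\begin{proof}
We are in setting~\ref{II}.
Let $U_z\ne\emptyset$ be the set of all $u\in U$ for which $z$ is not $u$-safe.
Then $z\in K$ if and only if $I$ meets $U_z$.

For $u\in U_z$ we fix a set $F_u\subseteq T_z\setminus T_u$ of $2D$ edges such that each clique of $L_u$ contains at most $D+d$ of them.
If no clique contains more than $D$ edges of $T_z\setminus T_u$, then any choice works.
Otherwise we take a maximal clique that does, and choose $D$ edges inside it and $D$ edges outside it.
This is possible by Lemma~\ref{thm_safe}(b), and it works by~\ref{R3}.
Call $u$ \emph{typical} if the following hold:
\begin{enumerate}
\item at least $37D/30$ edges of $F_u$ survive;
\item no edge of $F_u$ leads to a poor vertex;
\item whenever $zz'\in F_u$ and $z'\in Z$ is $u$-safe, at least $17D/30-d$ surviving edges of $F_u$ leave the clique $N_{L_u}[z']$.
\end{enumerate}
The edges at $z$ survive independently, each with probability at least $2/3$, and every clique containing $z$ is left by at least $D-d$ edges of $F_u$.
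By Hoeffding's inequality with $s=D/10$ and by Lemma~\ref{thm_poor}, each of these at most $4D+1$ conditions fails with probability at most $e^{-D/100}$.

Suppose that some $u\in I\cap U_z$ is typical, and let $x$ be the degree of $z$ in $L_I[K]$.
Call the cliques $N_{L_u}[z']$ with $zz'\in F_u$ and $z'\in Z_I$ \emph{marked}.
A marked clique is maximal in $L_u$.
It contains $Q(z')$, which consists of at least $17D/30$ vertices of the closed neighborhood of $z$ in $L_I[K]$.
Moreover, every surviving edge of $F_u$ that lies in no marked clique leads to $K$.
If there is no marked clique, then $x\ge37D/30$.
If there is exactly one, then the third condition applies, and if there are at least two, then~\ref{R3} applies.
In all cases,
\[
x+1\ge17D/15-d .
\]
Next, consider a clique of $L_I[K]$ that contains $z$, and extend it to a maximal clique $Q$ of $L_u$.
If some marked clique differs from $Q$, then $Q$ misses at least $17D/30-d$ neighbors of $z$ in $L_I[K]$.
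Otherwise it misses at least $37D/30-(D+d)$ of them.
Both numbers exceed $500$.
Since $d/D\le2/71$, Lemma~\ref{thm_loss}(c) gives
\[
\ell(z)\le\frac{D+d}{17D/15-d}-\frac{500}{501}\le-0.06 .
\]

Finally, fix $\min\{d,|U_z|\}$ elements of $U_z$.
If $z\in K$ but $I\cap U_z$ has no typical element, then either one of the fixed elements is not typical, or $|U_z|>d$ and $I$ avoids all of them.
This has probability at most $\varepsilon\coloneqq5dDe^{-D/100}+(2/3)^d$, and $d\varepsilon\le0.001$ holds for $d\ge70$.
Since $\Pr[z\in K]\ge1/3$ and $\ell(z)\le d$, we obtain $\Ex[\ell(z)]\le-0.06(1/3-\varepsilon)+d\varepsilon\le-1/60$.
\end{proof}

\begin{theorem}\label{thm_upper}
In settings~\ref{I} and~\ref{II}, every $k$-connected graph is $d$-reconstructible.
\end{theorem}

\begin{proof}
Suppose that $U\ne\emptyset$.
Lemmas~\ref{thm_loss}, \ref{thm_gain} and~\ref{thm_noncommon} give
\begin{equation}\label{eq_final}
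\sum_{z\in Z}\Ex[\ell(z)]\ge D+0.004\,d\,|U'|>D .
\end{equation}
A safe vertex of $Z\setminus A$ never lies in $K$, so it contributes zero to this sum.
The other vertices of $Z\setminus A$ contribute at most $-1/60$ each by Lemma~\ref{thm_unsafe}.
If $A=\emptyset$ or $z_0$ is safe, then $A$ is always a clique of $L_I$.
It then contributes at most $D$, which contradicts~\eqref{eq_final}.

In the remaining case we are in setting~\ref{II}, $|U\cup A|=k$, and no vertex of $Z$ is safe.
By Lemma~\ref{thm_safe}(a), some $(2D-1)$-connected graph $G-u-z$ is not rigid.
Proposition~\ref{thm_villanyi} gives $|Z\setminus A|=n-k\ge4D(D-1)$.
The sum in~\eqref{eq_final} is then at most $d(2D+1)-D(D-1)/15$, which is negative for $d\ge70$.
\end{proof}

\section{Three dimensions}\label{sec_three}

For $d=3$ a rank formula replaces the random experiment.
Call a family $\X$ of vertex sets \emph{admissible} if its members have at least five vertices, any two share at most two vertices, and they can be ordered so that each meets the union of its predecessors in at most four vertices.
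A \emph{hinge} is a pair $h$ of vertices that lies in $\deg(h)\ge2$ members.
Put
\[
\val(\X)\coloneqq\sum_{X\in\X}(3|X|-6)-\sum_{h\text{ hinge}}(\deg(h)-1).
\]

\begin{proposition}[Clinch, Jackson and Tanigawa~\cite{CJT1,CJT2}, together with~\cite{Graver}]\label{thm_formula}
For $d=3$, the rank of a graph is the minimum of $|F|+\val(\X)$, taken over all edge subsets $F$ and all admissible families $\X$ that cover the edges outside $F$.
\end{proposition}

The next proof combines Lemma~\ref{thm_twoparts} with a count of hinges of the kind used in~\cite{CJT2,GJK}.

\begin{theorem}\label{thm_three}
Every $13$-connected graph is $3$-reconstructible.
\end{theorem}

\begin{proof}
Let $G$ and $H$ be as in Section~\ref{sec_common}, with $d=3$ and $k=13$.
Fix $x\in V(G)$, let $E'\coloneqq E\setminus T_x$, and let $V'$ be the set of vertices of $H$ that $E'$ meets.
Choose an optimal pair $(F,\X)$ for the graph $(V',E')$.
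Deleting an edge from $E'$ does not lower its rank, so $F=\emptyset$.

Suppose that $|\X|\ge2$.
Let $X\in\X$ contain $\eta$ hinges, let $E_1$ be the set of edges of $E'$ inside $X$, and let $E_2\coloneqq E'\setminus E_1$.
Then $r(E_1)\le3|X|-6$ and
\[
r(E_2)\le\val(\X\setminus\{X\})=r(E')-(3|X|-6)+\eta .
\]
Since $X\ne V'$, the set $E_1$ does not span $E'$.
If $\eta\le5$, then neither does $E_2$, which contradicts Lemma~\ref{thm_twoparts} for $G-x$.
Hence every member contains at least six hinges.

Let $\delta_v$ be the number of members that contain $v$, and let $\tau_v\coloneqq\sum_{h\ni v}(\deg(h)-1)$.
Then
\[
r(E')-3|V'|=\sum_{v\in V'}\bigl(3(\delta_v-1)-\tau_v/2\bigr)-6|\X| .
\]
In an admissible order, the $j$-th member that contains $v$ shares at most $\min\{j-1,3\}$ hinges at $v$ with its predecessors.
Hence the summand of $v$ is zero if $\delta_v=1$, at least $\frac54\delta_v$ if $\delta_v=2$, and at least $\frac32\delta_v$ if $\delta_v\ge3$.
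Divide it equally among the members that contain $v$.
A member whose hinges cover at least five vertices receives at least $25/4$.
In any other member, the hinges are all six pairs of a four-element set.
These pairs lie in six different further members, so the member receives at least $4\cdot\frac32=6$.
We obtain $r(E')\ge3|V'|$, which contradicts~\ref{R1}.

Therefore $\X=\{V'\}$, and $3|V'|-6=r(E')=3(n-1)-6$.
Since $H$ has at least $n$ vertices, some vertex $w$ satisfies $S_w\subseteq T_x$.
By Lemma~\ref{thm_stars}, $x$ is common.
\end{proof}

\section{Overall bounds}\label{sec_overall}

\begin{theorem}
For every $d\ge2$ we have $c_d\ge d(d+1)+1$. Moreover,
\begin{enumerate}[label=(\alph*)]
\item $c_d=d(d+1)+1$ for $d\in\{2,3\}$ and for all $d\ge70$;
\item $c_d\le d(d+1)+2$ for all $d\ge26$;
\item $c_d\le(d+1)(d/2+13)+2\le d(d+1)+93$ for $4\le d\le25$.
\end{enumerate}
\end{theorem}

\begin{proof}
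The lower bound is Theorem~\ref{thm_lower}.
The upper bounds in~(a) follow from~\cite{JK}, Theorem~\ref{thm_three} and setting~\ref{II} of Theorem~\ref{thm_upper}.
Statements~(b) and~(c) follow from setting~\ref{I}, because $D\ge13t$ holds exactly when $d\ge26$, and $(d+1)(13-d/2)\le91$ for all integers $d$.
\end{proof}

\section{Discussion}\label{sec_discussion}

For $d\in\{2,3\}$ and for $d\ge70$, reconstructibility requires exactly one more unit of connectivity than rigidity.
The formula $d(d+1)+1$ also gives Whitney's constant for $d=1$.
We expect it to hold for $4\le d\le69$ as well, but we have not proved this.
The constants $26$ and $70$ come from simple tail estimates and can probably be lowered.
The smallest dimensions seem to need a different argument, because random deletion leaves too few edges at each vertex.

One possible route is a converse to Lemma~\ref{thm_twoparts}.
Suppose that a graph without isolated vertices keeps its rank when any $D$ edges are deleted, and that every partition of its edge set $E$ into two non-spanning sets satisfies $r(E_1)+r(E_2)\ge r(E)+D$.
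The proof of Theorem~\ref{thm_three} shows that such a graph is rigid when $d=3$.
If this holds in another dimension $d$, then the last paragraph of that proof gives $c_d=d(d+1)+1$ there too.

\end{document}
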